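\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nullity}{Nullity}

\begin{document}

\title[The Rank Theorem in Free Entropy]{The Rank Theorem in Free Entropy:\\ Upper Bounds from One Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Jung's rank theorem for microstates free entropy. Let $X$ be a finite tuple in a tracial von Neumann algebra, $F$ a finite tuple of $*$-polynomials, and $\mu$ the spectral measure of $|D^sF(X)|$. Comparing the volume of a set of matrices with that of its image under one explicit injective map shows that
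\[
\mathbb K_\epsilon(X)\le \mathbb K_\epsilon(F(X):X)-\int\log(\epsilon+t^2)\,d\mu(t)+C,\qquad 0<\epsilon<1,
\]
where $\mathbb K_\epsilon$ is the covering entropy of the microstate spaces. Jung's dimension inequality and his $\alpha$-boundedness theorem both follow at once, as does an extension of the latter which he proposed for the case $F(X)\neq0$. His application to two-generator, sofic, left orderable groups is then recovered.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $F$ is a smooth map between Euclidean spaces, and one wants to bound the size of its zero set inside a ball. Attach to each zero $x$ the ellipsoid of normal vectors $x+\{DF(x)^*y:\|y\|<c\}$. If $c$ is small in terms of the second derivative of $F$, then these ellipsoids are pairwise disjoint, whether or not the zero set is a manifold. They all fit inside a somewhat larger ball, and the size of each is governed by the product of the nonzero singular values of $DF(x)$. So a lower bound for this product should give an upper bound for the size of the zero set.

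I will carry out this argument for $*$-polynomials in $k\times k$ matrices. It loses only a factor $e^{Ck^2}$, with $C$ independent of the scale at which the set is measured, and such a factor changes free entropy by an additive constant. The outcome is a short proof of the main theorem of \cite{rank}.

\subsection{Free Entropy Bounds, Group von Neumann Algebras, and Earlier Proofs}

Let $X$ be an $n$-tuple in a tracial von Neumann algebra $(M,\varphi)$ and let $F$ be a $p$-tuple of $*$-polynomials in $n$ noncommuting variables. Jung associated to them a derivative $D^sF(X)$, which is a $2p\times 2n$ matrix over $M\overline\otimes M^{op}$, and proved the following \cite[Corollary 4.8, Theorem 6.9]{rank}. The definitions are recalled in Sections 2 and 3.

\begin{theorem}[Jung]\label{main}
Put $\alpha=\Nullity(D^sF(X))$.
\begin{enumerate}[(1)]
\item $\delta_0(X)\le\alpha+\delta_0(F(X):X)$.
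\item If $F(X)=0$ and $D^sF(X)$ is of determinant class, then $X$ is $\alpha$-bounded.
\end{enumerate}
\end{theorem}

Both parts will be read off from the inequality in the abstract, which is Theorem \ref{entropy}. That inequality also shows that if the hypothesis $F(X)=0$ in (2) is weakened to $\beta$-boundedness of $F(X)$, then $X$ is $(\alpha+\beta)$-bounded. This was suggested without proof in \cite[Remark 6.10]{rank}. For completeness I also derive the principal application in \cite{rank}.

\begin{corollary}[Jung]\label{groups}
For a nontrivial, sofic, left orderable group $G$ generated by two elements, each of these statements implies the others:
\begin{enumerate}[(1)]
\item $G$ is not isomorphic to $\mathbb F_2$;
\item $L(G)$ is not isomorphic to $L(\mathbb F_2)$;
\item $L(G)$ is strongly $1$-bounded;
\item every finite generating tuple of $L(G)$ has $\delta_0=1$.
\end{enumerate}
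\end{corollary}

The hard part of Theorem \ref{main} is (2). Jung refines a cover of the microstate space through a geometric sequence of scales. The errors must be summable, which leads him to Rogers's sharp covering theorem and to volume estimates for Schatten quasi-norms. Hayes, Jekel, and Kunnawalkam Elayavalli \cite{hjk} streamlined this iteration in the case relevant to strong $1$-boundedness, using a Taylor estimate in $L^1$ and Szarek's covering bounds for Grassmannians. Shlyakhtenko \cite{shl} found a short proof by estimating the free Fisher information of semicircular perturbations. It also bounds the non-microstates entropy $\chi^*$, which the present argument does not. To reach microstates, however, it relies on the deep inequality $\chi\le\chi^*$ of Biane, Capitaine, and Guionnet \cite{bcg}.

The work closest in method is that of Huang, Kudaybergenov, Sukochev, and Yan \cite{hksy}. They too attach the vectors $DF(\xi)^*\eta$ to each microstate $\xi$, by means of the function $\langle F(\xi),\eta\rangle$. They bound the packing numbers of the resulting set using a normal map, a symplectic identity, the area formula, and B\'ezout's theorem. This yields rank bounds for $\delta_0$, and a logarithmic integrability estimate, for relations that may involve auxiliary elements of the von Neumann algebra.

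The proof of Theorem \ref{main} below works at a single scale and quotes no theorem of free probability, covering theory, or algebraic geometry. Its tools are H\"older's inequality, Weierstrass approximation, a Gaussian union bound, and the change of variables formula for an injective map.

\subsection{Technical Overview}

The map in question is
\[
\Psi(\xi,\eta)=\bigl(\xi+DF(\xi)^*\eta,\ \epsilon\eta-F(\xi)\bigr),
\]
where $\xi$ and $\eta$ are tuples of matrices. When $\xi$ is bounded and $\eta$ is small in operator norm, the symmetric part of $D\Psi$ is positive definite, so $\Psi$ is injective. Its Jacobian is bounded below in terms of $\det(\epsilon+DF(\xi)^*DF(\xi))$. Thus all the singular values of the derivative are accounted for at once, and the spectrum never has to be split.

The ingredients are classical. Normal maps are the standard way to compute volumes of tubes \cite{weyl}. The injectivity of $\Psi$ is the monotonicity of the operator attached to a convex-concave function \cite{rock}, here $\frac12\|\xi\|_2^2+\langle F(\xi),\eta\rangle-\frac\epsilon2\|\eta\|_2^2$. The convergence of matricial Jacobians to Fuglede--Kadison determinants goes back to Voiculescu \cite{v2}, and the second derivative bound in Lemma \ref{bounds}(ii) is a dual form of the $L^1$ estimate in \cite{hjk}.

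Section 2 fixes notation. Section 3 relates $D^sF(X)$ to the ordinary derivative. Section 4 contains the volume comparison and the proof of Theorem \ref{main}, and Section 5 treats groups. The appendix proves the one standard volume estimate that is needed.

\section{Preliminaries}

\subsection{Notation}

The trace $\varphi$ is a faithful normal state. Write $X=(x_1,\dots,x_n)$ and $F=(f_1,\dots,f_p)$, and fix $R>\max_j\|x_j\|$.

Let $\tr_k$ be the normalized trace on $M_k(\mathbb C)$ and $\|a\|_r=\tr_k(|a|^r)^{1/r}$. Regard $V_q=M_k(\mathbb C)^q$ as a real Hilbert space of dimension $2qk^2$, with inner product $\langle\xi,\eta\rangle=\sum_j\operatorname{Re}\tr_k(\eta_j^*\xi_j)$, norm $\|\cdot\|_2$, and Lebesgue measure $\vol$. Adjoints, norms, and determinants of maps between such spaces refer to this real structure. Put $\|\xi\|_\infty=\max_j\|\xi_j\|$, so that $\|\xi\|_2\le\sqrt q\,\|\xi\|_\infty$, and
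\[
B_q=\{\xi\in V_q:\|\xi\|_2<1\},\qquad Q_q=\{\xi\in V_q:\|\xi\|_\infty<1\}.
\]
For $\Omega\subset V_q$, let $K_\epsilon(\Omega)$ be the least number of translates of $\epsilon B_q$ that cover $\Omega$.

\subsection{Microstates}

The microstate space $\Gamma(X;m,k,\gamma)$ is the set of $\xi\in V_n$ whose $*$-moments of degree at most $m$ differ from those of $X$ by less than $\gamma$. For another tuple $Y$ in $M$, let $\Gamma(Y:X;m,k,\gamma)$ be the projection of $\Gamma((Y,X);m,k,\gamma)$ to the $Y$-coordinates. With $\log0=-\infty$, set
\[
\mathbb K_\epsilon(X)=\inf_{m,\gamma}\limsup_{k\to\infty}\frac{\log K_\epsilon(\Gamma(X;m,k,\gamma))}{k^2},
\qquad
\delta_0(X)=\limsup_{\epsilon\to0}\frac{\mathbb K_\epsilon(X)}{|\log\epsilon|}.
\]
Define $\mathbb K_\epsilon(Y:X)$ and $\delta_0(Y:X)$ in the same way. This is the covering formulation \cite{lemma} of Voiculescu's modified free entropy dimension \cite{v3}, and it is the one used in \cite{rank}. The tuple $X$ is \emph{$\alpha$-bounded} if $\mathbb K_\epsilon(X)-\alpha|\log\epsilon|$ is bounded above as $\epsilon\to0$.

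For a sequence $\xi^{(l)}\in M_{k_l}(\mathbb C)^n$, write $\xi^{(l)}\to X$ if every $*$-moment converges to that of $X$. Microstates need not be bounded in operator norm, and the usual remedy is truncation. For a matrix with polar decomposition $a=v|a|$ put $\hat a=v\min(|a|,R)$, and apply this to tuples coordinatewise.

\begin{lemma}\label{cutoff}
If $\xi^{(l)}\to X$, then $\|\xi^{(l)}-\hat\xi^{(l)}\|_2\to0$ and $\hat\xi^{(l)}\to X$.
\end{lemma}

\begin{proof}
For $s\ge0$ and integers $1\le r\le 2m$ one has $(s-R)_+^r\le R^r(s/R)^{2m}$. Applying this to singular values gives
\[
\limsup_{l\to\infty}\|\xi_j^{(l)}-\hat\xi_j^{(l)}\|_r^r\le R^r(\|x_j\|/R)^{2m}.
\]
Letting $m\to\infty$ shows that the left side is $0$ for every $r$. Also $\|\hat\xi_j^{(l)}\|_r\le\|\xi_j^{(l)}\|_{2r}$, which is bounded in $l$. Now truncate the letters of a word of length $r$ one at a time. By H\"older's inequality the change in its trace tends to $0$.
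\end{proof}

\section{Derivatives, Nullity, and Determinants}

\subsection{The Derivative $D^sF(X)$}

For a $*$-monomial $w$ in the variables $X_1,\dots,X_n$, put
\[
\partial_j^\pm w(X)=\sum_{w=aX_jb}a(X)\otimes b(X)^{op}\ \pm\sum_{w=aX_j^*b}a(X)\otimes b(X)^{op},
\]
and extend linearly to $*$-polynomials. These are the derivations $\partial_{sa}$ and $\partial_{sk}$ of \cite{rank}. For a $*$-polynomial or a matrix $f$, write $f^\pm=(f\pm f^*)/2$. Then $D^sF(X)$ is the matrix over $M\overline\otimes M^{op}$ whose $(i,j)$ block, for $1\le i\le p$ and $1\le j\le n$, is
\[
\begin{bmatrix}
\partial_j^+f_i^+(X)&\partial_j^-f_i^+(X)\\
\partial_j^+f_i^-(X)&\partial_j^-f_i^-(X)
\end{bmatrix}.
\]

Throughout, $\mu$ is the spectral measure of $|D^sF(X)|$ for the unnormalized trace $\Tr_{2n}\otimes\varphi\otimes\varphi^{op}$. It has compact support and mass $2n$, and by definition $\Nullity(D^sF(X))=\mu(\{0\})$. The derivative is of \emph{determinant class} if
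\[
\int_{(0,\infty)}|\log t|\,d\mu(t)<\infty,
\]
that is, if its Fuglede--Kadison--L\"uck determinant is nonzero. Jung also calls this geometric decay, and writes it as $\sum_{j\ge1}\mu((0,s^j))<\infty$ for some $s\in(0,1)$. The two conditions agree because, for $0<t<1$, the number of $j\geq 1$ with $t<s^j$ is within $1$ of $\log t/\log s$.

\subsection{Matricial Derivatives}

Evaluation of $F$ on matrices is a smooth map $V_n\to V_p$. Let $DF$ and $D^2F$ be its ordinary first and second derivatives.

\begin{lemma}\label{bounds}
There is an $L\ge1$, depending only on $F$ and $R$, such that for all $k$, all $\eta\in V_p$, and all $\xi,u,v\in V_n$ with $\|\xi\|_\infty\le R+1$:
\begin{enumerate}[(i)]
\item $\|DF(\xi)u\|_2\le L\|u\|_2$;
\item $|\langle D^2F(\xi)(u,v),\eta\rangle|\le L\|u\|_2\|v\|_2\|\eta\|_\infty$;
\item $\|D^2F(\xi)(u,v)\|_2\le L\|u\|_\infty\|v\|_2$.
\end{enumerate}
\end{lemma}

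\begin{proof}
The derivative of a monomial is the sum of the words obtained by replacing one letter from $\xi$ with the corresponding letter from $u$. For the second derivative, another letter is replaced with one from $v$. The number of words and their lengths do not depend on $k$. Estimate each word with $\|abc\|_2\le\|a\|\|b\|_2\|c\|$, and for (ii) also use $|\tr_k(ab)|\le\|a\|_2\|b\|_2$.
\end{proof}

\begin{lemma}\label{spectral}
If $\xi^{(l)}\to X$ and $\|\xi^{(l)}\|_\infty\le R$, then for every $\epsilon>0$,
\[
k_l^{-2}\log\det\bigl(\epsilon+DF(\xi^{(l)})^*DF(\xi^{(l)})\bigr)\longrightarrow\int\log(\epsilon+t^2)\,d\mu(t).
\]
\end{lemma}

\begin{proof}
Let $a\otimes b^{op}$ act on the complex Hilbert space $L^2(M_k(\mathbb C),\tr_k)$ by $h\mapsto ahb$. This is a $*$-representation, in which $a\otimes b^{op}$ has trace $k^2\tr_k(a)\tr_k(b)$. For $\xi\in V_n$ it makes $D^sF(\xi)$ an operator $M_k(\mathbb C)^{2n}\to M_k(\mathbb C)^{2p}$.

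Define $\iota:V_q\to M_k(\mathbb C)^{2q}$ by $\iota u=(u_1^+,u_1^-,\dots,u_q^+,u_q^-)$. Since $u_j=u_j^++u_j^-$ and $u_j^*=u_j^+-u_j^-$, the product rule gives
\[
Df(\xi)u=\sum_j\bigl(\partial_j^+f(\xi)u_j^++\partial_j^-f(\xi)u_j^-\bigr)
\]
for every $*$-polynomial $f$. Taking $f=f_i^\pm$ yields $\iota\circ DF(\xi)=D^sF(\xi)\circ\iota$. The complex inner product of $\iota u$ and $\iota v$ equals $\langle u,v\rangle$, so $\iota$ takes real orthonormal bases to complex orthonormal bases. In such bases $DF(\xi)$ and $D^sF(\xi)$ have the same matrix. Hence for every integer $r\ge0$,
\[
k^{-2}\Tr\bigl(|DF(\xi)|^{2r}\bigr)=(\Tr_{2n}\otimes\tr_k\otimes\tr_k^{op})\bigl(|D^sF(\xi)|^{2r}\bigr).
\]
The right side is a fixed polynomial in the $*$-moments of $\xi$, and the same polynomial in the $*$-moments of $X$ equals $\int t^{2r}d\mu(t)$. By Lemma \ref{bounds}(i) all the spectra lie in one compact interval. Approximate $\log(\epsilon+t^2)$ uniformly on it by polynomials in $t^2$.
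\end{proof}

\section{The Normal Map: Volume, Dimension, and Entropy Bounds}

This section proceeds from a Euclidean lemma to a covering inequality for sets of matrices, and then to microstates.

\subsection{Euclidean Estimates}

\begin{lemma}\label{normal}
Let $F:V\to V'$ be a smooth map between real Hilbert spaces of finite dimensions $d$ and $d'$. Let $A\subset V$ and $A'\subset V'$ be open convex sets such that
\[
|\langle D^2F(\xi)(u,u),\eta\rangle|\le\tfrac12\|u\|^2\qquad(\xi\in A,\ \eta\in A',\ u\in V).
\]
Then for $\epsilon>0$ the map $\Psi(\xi,\eta)=(\xi+DF(\xi)^*\eta,\ \epsilon\eta-F(\xi))$ is injective on $A\times A'$, and on that set
\[
\det D\Psi(\xi,\eta)\ge\epsilon^{d'-d}\det\bigl(\tfrac\epsilon2+DF(\xi)^*DF(\xi)\bigr).
\]
\end{lemma}

\begin{proof}
Put $T=DF(\xi)$ and let $H$ be the Hessian of $\langle F(\cdot),\eta\rangle$ at $\xi$. Then $H$ is symmetric, $1+H\ge\frac12$, and
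\[
D\Psi(\xi,\eta)=\begin{bmatrix}1+H&T^*\\-T&\epsilon\end{bmatrix}.
\]
The off-diagonal blocks cancel in the associated quadratic form, so $\langle D\Psi(\xi,\eta)z,z\rangle>0$ for $z\ne0$. Integrating along the segment between distinct points $z_0,z_1\in A\times A'$ gives $\langle\Psi(z_1)-\Psi(z_0),z_1-z_0\rangle>0$. Thus $\Psi$ is injective. By the Schur complement formula,
\[
\det D\Psi=\epsilon^{d'}\det(1+H+\epsilon^{-1}T^*T)=\epsilon^{d'-d}\det\bigl(\epsilon(1+H)+T^*T\bigr).
\]
The bound follows because the determinant is monotone on positive operators.
\end{proof}

\begin{proposition}\label{cover}
There is a constant $C_0$, depending only on $F$ and $R$, such that for all $k$, all $0<\epsilon<1$, and every nonempty $\Omega\subset\{\xi\in V_n:\|\xi\|_\infty\le R\}$,
\[
K_{\epsilon/2}(\Omega)\cdot\inf_{\xi\in\Omega}\det\bigl(\epsilon+DF(\xi)^*DF(\xi)\bigr)\le e^{C_0k^2}K_\epsilon(F(\Omega)).
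\]
\end{proposition}

\begin{proof}
Call the infimum $\Delta$. Put $d=2nk^2$, $d'=2pk^2$, and $c=(4L\sqrt{n+p})^{-1}$. On $cQ_n$ and on $cQ_p$, both $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are less than $1/(4L)$. By Lemma \ref{bounds}(ii), Lemma \ref{normal} applies with $A=(R+1)Q_n$ and $A'=cQ_p$.

Let $S$ be a maximal subset of $\Omega$ with mutual $\|\cdot\|_2$-distances at least $\epsilon/2$. Then $S$ is finite, $K_{\epsilon/2}(\Omega)\le\#S$, and the sets $\xi_0+c\epsilon Q_n$ with $\xi_0\in S$ are disjoint. So the open set
\[
U=(S+c\epsilon Q_n)\times cQ_p\subset A\times A'
\]
has volume
\begin{equation}\label{domain}
\vol(U)=\#S\cdot(c\epsilon)^d\,c^{d'}\vol(Q_n)\vol(Q_p).
\end{equation}

Let $(\xi,\eta)\in U$, with $\xi\in\xi_0+c\epsilon Q_n$ and $\xi_0\in S$. Put $T=DF(\xi)$ and $T_0=DF(\xi_0)$. Lemma \ref{bounds}(iii) gives $\|T-T_0\|\le\epsilon/4$, so $\|T_0u\|_2^2\le2\|Tu\|_2^2+\epsilon\|u\|_2^2$ for all $u$. Therefore $\epsilon+T_0^*T_0\le4(\frac\epsilon2+T^*T)$, and by Lemma \ref{normal},
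\begin{equation}\label{jacobian}
\det D\Psi(\xi,\eta)\ge\epsilon^{d'-d}\,4^{-d}\Delta.
\end{equation}

With $\rho=\sqrt nR+1$, Lemma \ref{bounds}(i) gives
\[
\|\xi+T^*\eta\|_2<\rho,\qquad
\|\epsilon\eta-F(\xi)+F(\xi_0)\|_2\le\epsilon\|\eta\|_2+L\|\xi-\xi_0\|_2<\epsilon.
\]
Thus $\Psi(U)\subset\rho B_n\times(-F(\Omega)+\epsilon B_p)$. The second factor is covered by $K_\epsilon(F(\Omega))$ balls of radius $2\epsilon$, whence
\begin{equation}\label{image}
\vol(\Psi(U))\le K_\epsilon(F(\Omega))\cdot\rho^d\,(2\epsilon)^{d'}\vol(B_n)\vol(B_p).
\end{equation}

Since $\Psi$ is injective on $U$ with positive Jacobian, $\int_U\det D\Psi=\vol(\Psi(U))$. Insert \eqref{domain}, \eqref{jacobian}, and \eqref{image}. The powers of $\epsilon$ cancel. As $\vol(B_q)\le20^{2qk^2}\vol(Q_q)$ by Lemma \ref{ratio}, what remains is
\[
\#S\cdot\Delta\le(80\rho/c)^{2nk^2}(40/c)^{2pk^2}K_\epsilon(F(\Omega)).\qedhere
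\]
\end{proof}

\subsection{Free Entropy Inequalities}

\begin{theorem}\label{entropy}
There is a constant $C$, depending only on $F$ and $R$, such that for $0<\epsilon<1$,
\[
\mathbb K_\epsilon(X)\le\mathbb K_\epsilon(F(X):X)-\int\log(\epsilon+t^2)\,d\mu(t)+C.
\]
\end{theorem}

\begin{proof}
Fix $\epsilon$, $m$, and $\gamma$, and put $I=\int\log(\epsilon+t^2)\,d\mu(t)$. There is an $l$ such that, for all $k$, every $\xi\in\Gamma(X;l,k,1/l)$ satisfies
\begin{gather*}
\|\xi-\hat\xi\|_2<\epsilon/2,\qquad F(\hat\xi)\in\Gamma(F(X):X;m,k,\gamma),\\
\det\bigl(\epsilon+DF(\hat\xi)^*DF(\hat\xi)\bigr)\ge e^{(I-1)k^2}.
\end{gather*}
Otherwise there would be a sequence $\xi^{(l)}\to X$, each term of which violates one of the three conditions. But by Lemma \ref{cutoff} the first holds eventually, and so does the second, because $(F(\hat\xi^{(l)}),\hat\xi^{(l)})\to(F(X),X)$. The third holds eventually by Lemma \ref{spectral}.

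Apply Proposition \ref{cover} to $\Omega=\{\hat\xi:\xi\in\Gamma(X;l,k,1/l)\}$. This gives
\[
K_\epsilon(\Gamma(X;l,k,1/l))\le K_{\epsilon/2}(\Omega)\le e^{(C_0+1-I)k^2}K_\epsilon(\Gamma(F(X):X;m,k,\gamma)),
\]
which is also true if $\Omega$ is empty. Apply $\limsup_kk^{-2}\log$ and take the infimum over $m$ and $\gamma$. The theorem follows with $C=C_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) As $\epsilon\to0$, the functions $-\log(\epsilon+t^2)/|\log\epsilon|$ converge pointwise and boundedly on the support of $\mu$ to the indicator function of $\{0\}$. Their integrals therefore converge to $\alpha$. Divide the inequality of Theorem \ref{entropy} by $|\log\epsilon|$ and take the upper limit.

(2) Separating the atom of $\mu$ at $0$, and using $\epsilon+t^2\ge t^2$ elsewhere, gives
\begin{equation}\label{final}
\mathbb K_\epsilon(X)\le\mathbb K_\epsilon(F(X):X)+\alpha|\log\epsilon|-2\int_{(0,\infty)}\log t\,d\mu(t)+C.
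\end{equation}
The integral is finite by hypothesis. Since $F(X)=0$, its microstates lie in $\epsilon B_p$ once $m\ge2$ and $p\gamma<\epsilon^2$. So $\mathbb K_\epsilon(F(X):X)\le0$, and $X$ is $\alpha$-bounded.
\end{proof}

\begin{corollary}
If $D^sF(X)$ is of determinant class with nullity $\alpha$, and $F(X)$ is $\beta$-bounded, then $X$ is $(\alpha+\beta)$-bounded.
\end{corollary}

\begin{proof}
Inequality \eqref{final} did not use $F(X)=0$, and $\mathbb K_\epsilon(F(X):X)\le\mathbb K_\epsilon(F(X))$.
\end{proof}

\subsection{An Example}

\begin{example}
As a check on the normalizations, let $X$ be a single unitary $x$ and let $F=X_1^*X_1-1$. Then
\[
D^sF(X)=\begin{bmatrix}x^*\otimes1+1\otimes x^{op}&x^*\otimes1-1\otimes x^{op}\\0&0\end{bmatrix},
\]
so $D^sF(X)D^sF(X)^*=\operatorname{diag}(4,0)$ and $\mu$ consists of unit masses at $0$ and $2$. Theorem \ref{entropy} gives $\mathbb K_\epsilon(X)\le|\log\epsilon|+C$, in agreement with the dimension $k^2$ of the unitary group.
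\end{example}

\section{Applications to Group von Neumann Algebras}

The passage from Theorem \ref{main} to Corollary \ref{groups} uses the same outside results as in \cite{rank}. None of them was used above.
\begin{enumerate}[(a)]
\item If $G$ is a countable sofic group, then every matrix over $\mathbb ZG$ is of determinant class, and $L(G)$ has a trace preserving embedding into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor \cite{es}. Direct products of sofic groups are sofic \cite{es2}.
\item If $G$ is left orderable, then every nonzero element of $\mathbb CG$ acts injectively on $\ell^2(G)$ \cite{linnell}.
\item A tracial von Neumann algebra is \emph{strongly $1$-bounded} if it is generated by a $1$-bounded self-adjoint tuple having an entry of finite free entropy. In that case every finite generating tuple has $\delta_0\le1$ \cite{strong}.
\item If a diffuse tracial von Neumann algebra embeds as in (a), then every finite generating tuple has $\delta_0\ge1$ \cite{hyper}.
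\item A self-adjoint element with law $\nu$ has finite free entropy if $\iint\log|s-t|\,d\nu\,d\nu$ is finite. The factor $L(\mathbb F_2)$ is generated by a free semicircular pair, which has $\delta_0=2$ \cite{v2,v3}.
\end{enumerate}
The sources for (c)--(e) use self-adjoint microstates. This makes no difference, since the isometry $\xi\mapsto(\operatorname{Re}\xi,\operatorname{Im}\xi)$ matches the microstates of $X$ with the self-adjoint microstates of $(\operatorname{Re}X,\operatorname{Im}X)$, up to a change of $\gamma$.

The next proof follows Jung's idea of differentiating a shortest relation, phrased with Fox derivatives \cite{fox}. Group elements are identified with their unitaries in $L(G)$.

\begin{proposition}\label{relation}
Let $G$ be countable, sofic, and left orderable. If $g_1,\dots,g_n\in G$ satisfy a nontrivial relation, then $X=(g_1,\dots,g_n)$ is $(n-1)$-bounded.
\end{proposition}

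\begin{proof}
Let $w=y_1\cdots y_m$ be a shortest nonempty reduced word with $w(X)=1$, written in the letters $X_j$ and $X_j^*$, where $X_j^*$ stands for the inverse. Relabel so that $X_1$ or $X_1^*$ occurs in $w$. Put $h_i=(y_1\cdots y_i)(X)$, so that $h_0=h_m=1$. By minimality, $w$ is cyclically reduced and $h_0,\dots,h_{m-1}$ are distinct. Define
\[
z_j=\sum_{i:\,y_i=X_j}h_{i-1}-\sum_{i:\,y_i=X_j^*}h_i\in\mathbb ZG.
\]
A cancellation in $z_1$ would require a letter $X_1^*$ to be followed, cyclically, by $X_1$. Hence $z_1\ne0$.

Take $F=(X_1^*X_1-1,\dots,X_n^*X_n-1,w-1)$. Then $F(X)=0$. The entries of $2D^sF(X)$ lie in the integral group ring of $G\times G^{op}\cong G\times G$, so $D^sF(X)$ is of determinant class by (a). By Theorem \ref{main} it suffices to show that its nullity is at most $n-1$.

Make $\mathcal H=\ell^2(G\times G^{op})$ a bimodule by $a\cdot\theta\cdot b=(a\otimes b^{op})\theta$. The representation $\pi(g)\theta=g\cdot\theta\cdot g^{-1}$ permutes the standard basis freely, so it is a multiple of the regular representation. By (b), $\pi(z_1)$ is injective.

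Let $\zeta=(\zeta_j^+,\zeta_j^-)_j\in\mathcal H^{2n}$ lie in the kernel of $D^sF(X)$. The formula
\[
df=\sum_j\bigl(\partial_j^+f(X)\zeta_j^++\partial_j^-f(X)\zeta_j^-\bigr)
\]
defines a derivation on $*$-polynomials with $dX_j=\zeta_j^++\zeta_j^-$ and $dX_j^*=\zeta_j^+-\zeta_j^-$. It vanishes on each $f_i^\pm$, hence on each $f_i$. Put $\theta_j=dX_j\cdot g_j^{-1}$. From $d(X_j^*X_j)=0$ one gets $dX_j^*=-g_j^{-1}\cdot\theta_j$, so $(\theta_1,\dots,\theta_n)$ determines $\zeta$. Moreover,
\[
0=dw=\sum_ih_{i-1}\cdot dy_i\cdot h_i^{-1}=\sum_j\pi(z_j)\theta_j,
\]
so $\theta_2,\dots,\theta_n$ determine $\theta_1$. The map $\zeta\mapsto(\theta_2,\dots,\theta_n)\in\mathcal H^{n-1}$ is therefore injective on the kernel. It is given by a matrix over $L(G\times G^{op})$, so polar decomposition shows that the kernel projection has trace at most $n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
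Left orderable groups are torsion free. So one of the two generators is a Haar unitary, and $L(G)$ is diffuse.

Assume (1). The generators then satisfy a nontrivial relation, and by Proposition \ref{relation} their real and imaginary parts form a $1$-bounded tuple. The real part of a Haar unitary has the arcsine law, so it has finite free entropy by (e). This proves (3). Next, (3) implies (4) by (a), (c), and (d). An isomorphism onto the factor $L(\mathbb F_2)$ would preserve the trace, so (4) implies (2) by (e). Finally, (2) plainly implies (1).
\end{proof}

\begin{remark}
Orderability was used only through the conclusion of (b), which itself rules out torsion. That conclusion can therefore be assumed in its place, as in \cite[Corollary 7.8]{rank}.
\end{remark}

\appendix
\section{The Volume of the Operator Norm Ball}

Sharp asymptotics for this volume are due to Saint Raymond \cite{sr}. A crude bound is enough here, and it follows from the standard net argument for Gaussian matrices.

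\begin{lemma}\label{ratio}
For all $k$ and $q$, $\vol(B_q)\le20^{2qk^2}\vol(Q_q)$.
\end{lemma}

\begin{proof}
Give $V_q$ the probability density $Z^{-1}e^{-k^2\|\xi\|_2^2}$. Integrating over $B_q$ shows that $Z\ge e^{-k^2}\vol(B_q)$. The matrices $\xi_1,\dots,\xi_q$ are independent. For unit vectors $y,z\in\mathbb C^k$, the variable $z^*\xi_jy$ is a centered complex Gaussian of variance $1/k$, so it has modulus at least $4$ with probability $e^{-16k}$.

Let $N$ be a maximal $\frac14$-separated subset of the unit sphere of $\mathbb C^k$. Comparing volumes gives $\#N\le9^{2k}$, and every matrix $a$ satisfies $\|a\|\le2\max_{y,z\in N}|z^*ay|$. Hence $\|\xi_j\|\ge8$ with probability at most $9^{4k}e^{-16k}<\frac12$. So $8Q_q$ has probability at least $2^{-q}$, and
\[
8^{2qk^2}\vol(Q_q)=\vol(8Q_q)\ge2^{-q}Z\ge(2e)^{-qk^2}\vol(B_q).
\]
Since $128e<20^2$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

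\bibitem{bcg} P. Biane, M. Capitaine, and A. Guionnet, \emph{Large deviation bounds for matrix Brownian motion}, Invent. Math. 152 (2003), 433--459.

\bibitem{es} G. Elek and E. Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. 332 (2005), 421--441.

\bibitem{es2} G. Elek and E. Szab\'o, \emph{On sofic groups}, J. Group Theory 9 (2006), 161--171.

\bibitem{fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953), 547--560.

\bibitem{hjk} B. Hayes, D. Jekel, and S. Kunnawalkam Elayavalli, \emph{Vanishing first cohomology and strong $1$-boundedness for von Neumann algebras}, J. Noncommut. Geom. 18 (2024), 383--409.

\bibitem{hksy} J. Huang, K. Kudaybergenov, F. Sukochev, and B. Yan, \emph{Algebraic derivations and the first $L^2$-cohomology of free group factors}, arXiv:2611.32121 (2026).

\bibitem{lemma} K. Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. 211 (2003), 265--271.

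\bibitem{hyper} K. Jung, \emph{The free entropy dimension of hyperfinite von Neumann algebras}, Trans. Amer. Math. Soc. 355 (2003), 5053--5089.

\bibitem{strong} K. Jung, \emph{Strongly $1$-bounded von Neumann algebras}, Geom. Funct. Anal. 17 (2007), 1180--1200.

\bibitem{rank} K. Jung, \emph{The rank theorem and $L^2$-invariants in free entropy: global upper bounds}, arXiv:1602.04726 (2016).

\bibitem{linnell} P. A. Linnell, \emph{Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 49--53.

\bibitem{rock} R. T. Rockafellar, \emph{Monotone operators associated with saddle-functions and minimax problems}, Proc. Sympos. Pure Math. 18, Part 1, Amer. Math. Soc., 1970, 241--250.

\bibitem{sr} J. Saint Raymond, \emph{Le volume des id\'eaux d'op\'erateurs classiques}, Studia Math. 80 (1984), 63--75.

\bibitem{shl} D. Shlyakhtenko, \emph{Von Neumann algebras of sofic groups with $\beta_1^{(2)}=0$ are strongly $1$-bounded}, J. Operator Theory 85 (2021), 217--228.

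\bibitem{v2} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory II}, Invent. Math. 118 (1994), 411--440.

\bibitem{v3} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III}, Geom. Funct. Anal. 6 (1996), 172--199.

\bibitem{weyl} H. Weyl, \emph{On the volume of tubes}, Amer. J. Math. 61 (1939), 461--472.

\end{thebibliography}

\end{document}
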